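\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\QSym{\textsf{QSym}}
\def\hz{\hat 0}
\def\ho{\hat 1}
\def\ve{\varepsilon}
\def\dfc{\operatorname{def}}
\def\cone{\operatorname{cone}}

\begin{document}
\title{Terminal path systems and flag vectors of Eulerian posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the closed cone spanned by the flag vectors of the Eulerian posets of any given rank is rational polyhedral, and we give a recursion that produces a finite set of generators.
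We also show that the same cone is spanned by the horizontal doubles of half-Eulerian posets.
Bayer and Hetyei established both properties through rank seven and left open the general case.
Our proofs replace posets by combinatorial coalgebras of weighted paths, one of which accounts for all the others.
Finally, we show that the number of facets of the cone is at least doubly exponential in the rank.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The \emph{flag vector} of a graded poset $P$ of rank $n$ lists, for each $S\subseteq\{1,2,\dots,n-1\}$, the number $f_S(P)$ of chains in $P$ whose set of ranks is $S$.
The poset is \emph{Eulerian} if each interval with more than one element has as many elements of even rank as of odd rank.
Face lattices of polytopes and Bruhat intervals are standard examples.

Bayer and Billera \cite{BB} found all linear equations satisfied by the flag vectors of Eulerian posets.
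To find all linear inequalities for a class of posets is to describe the closed convex cone spanned by its flag vectors.
This has been done for two classes that lie on either side of the Eulerian posets.
For all graded posets, Billera and Hetyei \cite{BiHe} showed that the cone is polyhedral, with a Catalan number of extreme rays.
For Gorenstein* posets, the cone is cut out by the nonnegativity of the $cd$-index, by theorems of Stanley \cite{St1} and Karu \cite{Karu}.
The latter inequalities fail for general Eulerian posets \cite{Bayer}.

The problem of describing the cone for Eulerian posets goes back to Stanley \cite{St1,St2}.
Bayer and Hetyei \cite{BH1} solved it through rank seven and found some facets and extreme rays in every rank.
They later obtained another sharp inequality in rank eight \cite{BH2}.
Their constructions use \emph{half-Eulerian} posets, which are the posets that become Eulerian when every element other than $\hz$ and $\ho$ is replaced by two incomparable copies.
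The result of this replacement is called a \emph{horizontal double}.
Their work leaves open two questions for all ranks beyond seven.
Is the cone of Eulerian flag vectors finitely generated?
And is it spanned, as a closed cone, by the horizontal doubles of half-Eulerian posets?

The purpose of this paper is to show that the answer to both questions is yes, in every rank (see Theorem~\ref{main-thm}).
The proof constructs a finite set of integral generators, so there is an algorithm to decide whether a linear inequality holds for all Eulerian posets of a given rank.
It also shows that the cones for the \emph{$k$-Eulerian} posets of \cite{BH2} are linearly isomorphic for all $k$.

The difficulty is that the Eulerian condition constrains every interval separately, while the flag vector only records totals.
Already in rank seven, some extreme rays in \cite{BH1} are obtained by gluing pieces that violate the condition in opposite directions.
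We need to reduce all such gluings to a finite list, and then show that everything on the list can be carried out with actual posets.

Our approach has a parallel in Marberg's work on combinatorial coalgebras \cite{Mar}.
There, one forms sums over classes of words that span a coalgebra under deconcatenation.
One then maps these sums to quasi-symmetric functions using a character supported on a set of words closed under taking factors, such as the weakly increasing words.
The map comes from a terminal property of $\QSym$, which is due to Aguiar, Bergeron, and Sottile \cite{ABS} and is extended in \cite{Mar} to coalgebras that are not connected.
We work with words of edges in a weighted graph, grouped by their endpoints.
The resulting \emph{path systems} are more flexible than posets, since their vertices can be split and merged.
This lets us build a single finite path system that plays the role of a terminal object when all coefficients must be nonnegative.

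After reviewing background in Section~\ref{prelim-sect}, we show in Section~\ref{path-sect} that every Eulerian poset determines a path system.
The rule used there, which selects the first atoms of each interval, is taken from \cite{BiHe,BH2}.
Section~\ref{term-sect} constructs the terminal system.
Passing to extreme rays, as we do there, is a familiar way to obtain nonnegative realizations of hidden Markov processes \cite{Heller}.
Section~\ref{real-sect} approximates path systems by half-Eulerian posets and proves the main theorem.
One step uses a simple case of the constructions that extend partial automorphisms of finite structures with unary functions \cite{EHN}.
Apart from basic facts about polyhedral cones, the arguments are self-contained.

Our generators are given by a recursion and are not irredundant.
We do not obtain a closed formula for the facets, and we have not carried out the computation in rank eight.
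After some examples in Section~\ref{ex-sect}, we show in Section~\ref{facet-sect} that any list of facets must be very long: in rank $n\geq 5$ there are at least $2^{2^{\lfloor n/5\rfloor}}$ of them.

\section{Preliminaries}\label{prelim-sect}

Write $\PP$ for the set of positive integers, and let $[m,n]=\{m,m+1,\dots,n\}$ and $[n]=[1,n]$.
Set $\ve_l=1$ if $l$ is even and $\ve_l=0$ if $l$ is odd.
All posets are finite and all vector spaces are real.

\subsection{Flag vectors}

A poset is \emph{graded of rank $n\in\PP$} if it has a least element $\hz$, a greatest element $\ho$, and all of its maximal chains have $n+1$ elements.
For $x\leq y$ in such a poset, let $\rho(x,y)$ be the rank of the interval $[x,y]$, and let $c(x,y)$ be its number of maximal chains.

Let $\QSym_n$ be the space of homogeneous quasi-symmetric functions of degree $n$.
For $S=\{s_1<\dots<s_{l-1}\}\subseteq[n-1]$, let $M_S\in\QSym_n$ be the monomial basis element indexed by the composition $(s_1,s_2-s_1,\dots,n-s_{l-1})$.
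Write $f_S(F)$ for the coefficient of $M_S$ in $F\in\QSym_n$.
Following \cite{Eh}, we identify the flag vector of a graded poset $P$ of rank $n$ with
\[ F_P=\sum_{S\subseteq[n-1]} f_S(P)M_S\in\QSym_n.\]

For $x<y$ in $P$, define
\[ \chi(x,y)=\sum_{x<z<y}(-1)^{\rho(x,z)-1}.\]

\begin{definition}[\cite{BH1,BH2}]
Suppose $2k\in\PP$.
A graded poset is \emph{$k$-Eulerian} if $\chi(x,y)=2k\,\ve_{\rho(x,y)}$ for all $x<y$.
Let $\cC_n^{(k)}\subset\QSym_n$ be the closure of the set of nonnegative linear combinations of the elements $F_P$, where $P$ ranges over the $k$-Eulerian posets of rank $n$.
\end{definition}

The $1$-Eulerian posets are the Eulerian posets, and the $\frac12$-Eulerian posets are called \emph{half-Eulerian}.
Chains are half-Eulerian.

For $r\in\PP$, form $D^rP$ from $P$ by replacing each element other than $\hz$ and $\ho$ by $r$ incomparable copies.
Thus $D^2P$ is the horizontal double.
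We also write $D^r$ for the linear automorphism of $\QSym_n$ with $M_S\mapsto r^{|S|}M_S$, so that $F_{D^rP}=D^rF_P$.
Passing from $P$ to $D^rP$ multiplies each value of $\chi$ by $r$.
Therefore $P$ is half-Eulerian if and only if $D^{2k}P$ is $k$-Eulerian, and
\begin{equation}\label{double-eq}
D^{2k}\bigl(\cC_n^{(1/2)}\bigr)\subseteq\cC_n^{(k)}.
\end{equation}

The \emph{defect} of an interval $[x,y]$ with $x<y$ is
\[ d(x,y)=\chi(x,y)-\ve_{\rho(x,y)}.\]
A graded poset is half-Eulerian when all defects are zero.
We need two standard facts.

\begin{lemma}\label{basic-lem}
Let $x<y$ in a graded poset. Then $d(x,y)=0$ in each of these cases:
\begin{enumerate}
\item[(a)] Some $z$ with $x<z<y$ is comparable to every element of $[x,y]$, and $d(x,z)=d(z,y)=0$.
\item[(b)] The rank $\rho(x,y)$ is odd and every proper subinterval of $[x,y]$ has defect zero.
\end{enumerate}
\end{lemma}

\begin{proof}
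In case (a), let $a=\rho(x,z)$ and $b=\rho(z,y)$.
Then $\chi(x,y)=\ve_a+(-1)^{a-1}+(-1)^a\ve_b=\ve_{a+b}$.

In case (b), consider the sum of $(-1)^{\rho(z,z')-1}$ over all $x<z<z'<y$.
For fixed $z'$, the terms add up to $(-1)^{\rho(x,z')}\chi(x,z')=\ve_{\rho(x,z')}$.
For fixed $z$, they add up to $\chi(z,y)=\ve_{\rho(z,y)}$, which is $1$ exactly when $\rho(x,z)$ is odd.
The interior of $[x,y]$ therefore has equally many elements of even and odd rank, so $\chi(x,y)=0$.
\end{proof}

\subsection{Combinatorial coalgebras}

A \emph{combinatorial coalgebra} in the sense of \cite[\S7]{Mar} is a graded coalgebra $(V,\Delta,\epsilon)$ together with a graded linear map $\zeta:V\to\RR[t]$ that reduces to $\epsilon$ at $t=0$.
The map $\zeta$ is the \emph{character}.
The degree zero part of $V$ may have any dimension.
For example, $\QSym=\bigoplus_n\QSym_n$ has the character $\zeta_{\QSym}$ given by evaluation at $(t,0,0,\dots)$.

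\begin{theorem}[\cite{ABS,Mar}]\label{abs-thm}
If $(V,\zeta)$ is a combinatorial coalgebra, then there is exactly one morphism of graded coalgebras $\psi:V\to\QSym$ with $\zeta_{\QSym}\circ\psi=\zeta$.
The coefficient in $\psi(v)$ of the monomial function indexed by $(\alpha_1,\dots,\alpha_l)$ is the coefficient of $t^{\alpha_1}\otimes\dots\otimes t^{\alpha_l}$ in $\zeta^{\otimes l}\circ\Delta^{(l-1)}(v)$.
\end{theorem}

\section{Path systems}\label{path-sect}

We view a path in a directed graph as a word in its edges, with one path of length zero at each vertex.
A \emph{subpath} is a consecutive factor of this word.

\begin{definition}
A \emph{path system} of rank $n$ is a finite directed multigraph $G$ with the following data:
\begin{enumerate}
\item[(a)] A decomposition of the vertices into \emph{levels} $V_0\sqcup V_1\sqcup\dots\sqcup V_n$, where $V_0=\{\ast\}$ is a single vertex and every edge goes from some $V_{i-1}$ to $V_i$.
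\item[(b)] A real \emph{weight} $w(e)>0$ for each edge $e$.
\item[(c)] A set of \emph{admissible} paths, which includes all paths of length at most one and is closed under taking subpaths.
\end{enumerate}
\end{definition}

The weight $w(p)$ of a path is the product of the weights of its edges.
Let $G_{\leq r}$ be the path system of rank $r$ obtained by deleting all levels above $r$.
For $x\in V_i$ and $y\in V_j$ with $i<j$, let $A(x,y)$ be the total weight of the admissible paths from $x$ to $y$.
These numbers form a $V_i\times V_j$ matrix $A_{ij}$.

The paths in $G$ are a basis for a graded coalgebra under deconcatenation.
Give this coalgebra the character $\zeta$ that sends an admissible path of length $l$ to $t^l$ and every other path to zero.
When the edges carry integer labels and the admissible paths are the weakly increasing ones, this is the character $\zeta_\leq$ of \cite[\S8]{Mar}.
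Let $\kappa_{xy}=\sum_p w(p)\,p$, where $p$ ranges over all paths from $x$ to $y$.
Since $\Delta(\kappa_{xy})=\sum_z\kappa_{xz}\otimes\kappa_{zy}$, these sums span a sub-coalgebra.
Using the morphism in Theorem~\ref{abs-thm}, define
\[ F_y=\psi(\kappa_{\ast y})\quad\text{for }y\in V_n
\qquad\text{and}\qquad F_G=\sum_{y\in V_n}F_y.\]
Explicitly, if $S=\{s_1<\dots<s_{l-1}\}\subseteq[n-1]$ then
\begin{equation}\label{flag-eq}
f_S(F_y)=\bigl(A_{0s_1}A_{s_1s_2}\cdots A_{s_{l-1}n}\bigr)(\ast,y).
\end{equation}

\begin{definition}
A path system is \emph{half-Eulerian} if for all $0\leq i<j\leq n$ the matrix
\begin{equation}\label{euler-eq}
E_{ij}=\sum_{i<h<j}(-1)^{h-i-1}A_{ih}A_{hj}-\ve_{j-i}A_{ij}
\end{equation}
is zero. We write $E(x,y)$ for the entries of these matrices.
\end{definition}

\begin{remark}
Let $\xi=2\zeta-\epsilon$.
A path system is half-Eulerian exactly when $\xi(t)$ and $\xi(-t)$ are convolution inverses on the span of the elements $\kappa_{xy}$.
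This is the oddness condition that gives the generalized Dehn--Sommerville relations in \cite{ABS}.
\end{remark}

\begin{lemma}\label{two-lem}
In a half-Eulerian path system, every path of length two is admissible.
\end{lemma}

\begin{proof}
The entries of $E_{i,i+2}$ are the total weights of the inadmissible paths of length two.
\end{proof}

\begin{proposition}\label{poset-prop}
Suppose $P$ is a $k$-Eulerian poset of rank $n$, and let $r=2k$.
Then there is a half-Eulerian path system $G$ of rank $n$ with $F_P=r\cdot D^rF_G$.
\end{proposition}

\begin{proof}
Let $G$ be the Hasse diagram of $P$, with every edge of weight $1/r$.
Each interval of rank two has exactly $r$ atoms, so each interval of rank at least two has at least $r$ atoms.
Fix any total order on the set $P$.
Declare a path $x_0\to x_1\to\dots\to x_l$ to be admissible if, for each $0\leq i\leq l-2$, the element $x_{i+1}$ is one of the first $r$ atoms of $[x_i,x_l]$ in this order.
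If $i+2\leq j\leq l$ then the atoms of $[x_i,x_j]$ form a subset of the atoms of $[x_i,x_l]$ containing $x_{i+1}$.
Hence subpaths of admissible paths are admissible.

Suppose $x<y$ and $\rho(x,y)=l$.
Choosing $x_1,x_2,\dots,x_{l-1}$ in turn shows that there are $r^{l-1}$ admissible paths from $x$ to $y$.
Thus $A(x,y)=1/r$ if $x<y$, and $A(x,y)=0$ otherwise.
It follows that $E(x,y)=r^{-2}\chi(x,y)-r^{-1}\ve_l=0$ when $x<y$, and the other entries of $E_{ij}$ vanish trivially.
Finally, \eqref{flag-eq} gives $f_S(F_G)=r^{-|S|-1}f_S(P)$.
\end{proof}

\section{Terminal systems}\label{term-sect}

In this section we construct a half-Eulerian path system of rank $n$ whose top vertices generate the functions $F_G$ for all other such systems.

\subsection{Germs}

Fix a path system $H$ of rank $r-1$.

\begin{definition}
A \emph{germ} over $H$ is a pair $\gamma=(u,B)$, where $u$ is a vertex of level $r-1$ and $B$ is a set of admissible paths ending at $u$.
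We require that $B$ contain the path of length zero at $u$ and be closed under deleting the first edge of a path.
Let $\Gamma(H)$ be the finite set of all germs.
\end{definition}

Suppose $G$ is a path system with $G_{\leq r-1}=H$, and let $y$ be a vertex of $G$ of level $r$.
Each edge $e:u\to y$ has a germ
\[ \gamma(e)=\bigl(u,\{p: pe\text{ is admissible}\}\bigr).\]
Define $m_y\in\RR_{\geq0}^{\Gamma(H)}$ by letting $m_y(\gamma)$ be the total weight of the edges into $y$ with germ $\gamma$.
For each vertex $x$ of $H$ we have
\begin{equation}\label{column-eq}
A(x,y)=\sum_{\gamma=(u,B)}m_y(\gamma)\sum_{\substack{p\in B\\ p\text{ starts at }x}}w(p).
\end{equation}
Thus $A(x,y)$ is a linear function of $m_y$ whose coefficients depend only on $H$ and $x$.
By \eqref{euler-eq} and \eqref{flag-eq}, the same is true of $E(x,y)$, and of $F_y$ when $G$ has rank $r$.
Let
\[ K(H)\subseteq\RR_{\geq0}^{\Gamma(H)}\]
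be the set of nonnegative vectors on which the linear forms $E(x,y)$ vanish for all vertices $x$ of $H$.
This is a pointed polyhedral cone, and it is rational if $H$ has integer weights.

Conversely, any vector $v\in\RR_{\geq0}^{\Gamma(H)}$ can be \emph{attached} to $H$ as follows.
Add a vertex of level $r$, also denoted $v$.
For each germ $\gamma=(u,B)$ with $v(\gamma)>0$, add an edge $e_{\gamma,v}:u\to v$ of weight $v(\gamma)$, and declare $pe_{\gamma,v}$ to be admissible if and only if $p\in B$.
The result is a path system in which $m_v=v$.
Several vectors can be attached at once.

\begin{definition}\label{term-def}
Let $\cU^0$ be the path system with one vertex.
For $r\in\PP$, let $U_r$ be the set of primitive integer vectors on the extreme rays of $K(\cU^{r-1})$, and form $\cU^r$ by attaching all elements of $U_r$ to $\cU^{r-1}$.
We call $\cU^n$ the \emph{terminal system} of rank $n$.
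\end{definition}

By induction, $\cU^n$ is a finite half-Eulerian path system with integer weights, in which every vertex other than $\ast$ has an incoming edge.

\subsection{Replacing a level}

Whether a path is admissible may depend on an edge through more than its germ, because the germ ignores how the path continues.
The proof of the next lemma moves this extra information to the following edge.

\begin{lemma}\label{replace-lem}
Let $0<r<n$, and let $G$ be a half-Eulerian path system of rank $n$ with $G_{\leq r-1}=\cU^{r-1}$.
Then there is a half-Eulerian path system $G'$ of rank $n$ with $G'_{\leq r}=\cU^r$ and $F_{G'}=F_G$.
\end{lemma}

\begin{proof}
For each $y\in V_r$ we have $m_y\in K(\cU^{r-1})$, so we may write
\begin{equation}\label{tau-eq}
m_y=\sum_{v\in U_r}\tau(v,y)\,v\qquad\text{with }\tau(v,y)\geq0.
\end{equation}
A \emph{section at $y$} is a map $\sigma$ that assigns, to each germ $\gamma$ with $m_y(\gamma)>0$, an edge into $y$ with germ $\gamma$.
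Put
\[ \mu(\sigma)=\prod_{\gamma}\frac{w(\sigma(\gamma))}{m_y(\gamma)}.\]
This is a probability distribution on the sections at $y$.
If $e$ is an edge into $y$ with germ $\gamma$, then the event $\sigma(\gamma)=e$ has probability $w(e)/m_y(\gamma)$.

Define the graph $G'$ to agree with $\cU^r$ in levels at most $r$, and with $G$ in levels greater than $r$.
For each edge $g:y\to z$ of $G$ with $y\in V_r$, each $v\in U_r$ with $\tau(v,y)>0$, and each section $\sigma$ at $y$, include in $G'$ an edge
\[ (v,\sigma,g):v\to z\qquad\text{of weight}\qquad \tau(v,y)\,\mu(\sigma)\,w(g).\]

Each path in $G'$ that does not end in level $r$ has a \emph{projection} to $G$.
To form it, replace the edge $(v,\sigma,g)$, if one occurs, by $g$, and replace the preceding edge $e_{\gamma,v}$, if there is one, by $\sigma(\gamma)$.
This makes sense because $v(\gamma)>0$ and $\tau(v,y)>0$ imply $m_y(\gamma)>0$.
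Declare such a path to be admissible if its projection is.
Paths that end in level $r$ are admissible if they are so in $\cU^r$.

We check closure under subpaths.
This is clear for an admissible path ending in level $r$, so let $p'$ be an admissible path with projection $p$.
A subpath of $p'$ that does not end in level $r$ projects to a subpath of $p$ and is therefore admissible.
A subpath of positive length ending in level $r$ has the form $qe_{\gamma,v}$, where $q\sigma(\gamma)$ is a subpath of $p$.
Since the edges $\sigma(\gamma)$ and $e_{\gamma,v}$ have the same germ, $qe_{\gamma,v}$ is admissible.
Thus $G'$ is a path system.

View $\tau$ as a $U_r\times V_r$ matrix, and use primes for the matrices of $G'$.
We claim that
\begin{equation}\label{gauge-eq}
A_{ir}=A'_{ir}\tau\ \text{ for }i<r,\qquad
A'_{rj}=\tau A_{rj}\ \text{ for }j>r,\qquad
A'_{ij}=A_{ij}\ \text{ for }i,j\neq r.
\end{equation}
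The first identity follows from \eqref{column-eq} and \eqref{tau-eq}.
The second holds because $\sum_\sigma\mu(\sigma)=1$.
The third only needs proof when $i<r<j$.
Suppose $e$ is an edge into $y\in V_r$ with germ $\gamma$, and $g$ is an edge out of $y$.
The paths of length two in $G'$ that project to $eg$ have total weight
\[ \sum_{v\in U_r}\ \sum_{\sigma:\,\sigma(\gamma)=e}v(\gamma)\,\tau(v,y)\,\mu(\sigma)\,w(g)
=m_y(\gamma)\cdot\frac{w(e)}{m_y(\gamma)}\cdot w(g)=w(eg).\]
Hence, for any path $p$ in $G$ from level $i$ to level $j$, the paths projecting to $p$ have total weight $w(p)$.
This proves \eqref{gauge-eq}.

It follows that $A'_{ir}A'_{rj}=A_{ir}A_{rj}$ whenever $i<r<j$.
Therefore $F_{G'}=F_G$, and $E'_{ij}=E_{ij}=0$ if $i,j\neq r$.
Finally, $E'_{rj}=\tau E_{rj}=0$ for $j>r$, while $E'_{ir}=0$ for $i<r$ since $\cU^r$ is half-Eulerian.
\end{proof}

\begin{theorem}\label{term-thm}
If $G$ is a half-Eulerian path system of rank $n$, then $F_G$ is a nonnegative linear combination of the finitely many functions $F_v$ for $v\in U_n$.
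\end{theorem}

\begin{proof}
By applying Lemma~\ref{replace-lem} for $r=1,2,\dots,n-1$, we may assume that $G_{\leq n-1}=\cU^{n-1}$.
Then for each $y\in V_n$, the vector $m_y\in K(\cU^{n-1})$ is a nonnegative combination of the elements of $U_n$, and $F_y$ depends linearly on $m_y$.
\end{proof}

\section{Realizations}\label{real-sect}

It remains to show that the functions $F_v$ are limits of combinations of flag vectors of half-Eulerian posets.
We first show that small defects can be removed, and then construct posets whose defects are small.

\subsection{Removing defects}

For a graded poset $P$, define
\[ \dfc(P)=\sum_{x<y}c(\hz,x)\,|d(x,y)|\,c(y,\ho).\]

\begin{lemma}\label{repair-lem}
For each $n\in\PP$ there is a constant $b_n$ with the following property.
If $P$ is a graded poset of rank $n$ whose intervals of rank two are chains, then there is a half-Eulerian poset $\tilde P$ of rank $n$ with $|f_S(\tilde P)-f_S(P)|\leq b_n\dfc(P)$ for all $S\subseteq[n-1]$.
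\end{lemma}

\begin{proof}
For each even $l\geq4$ we use two graded posets of rank $l$.
The first, $H_l^+$, is a chain.
The second, $H_l^-$, has two atoms and three coatoms, with a separate chain of $l-3$ elements joining each atom to each coatom.
It has six maximal chains.
The value of $\chi(\hz,\ho)$ is $1$ in $H_l^+$ and $2-6+3=-1$ in $H_l^-$.
Every proper interval of either poset is a chain, or has odd rank and an interior consisting of disjoint chains.
All proper intervals therefore have defect zero.

List the pairs $0\leq i<j\leq n$ in order of weakly increasing difference $j-i$.
Call $(i,j)$ \emph{clean} if every interval whose endpoints have ranks $i$ and $j$ has defect zero.
Suppose $(i,j)$ is the first pair that is not clean.
Then $l=j-i$ is even and at least four, by our hypothesis and Lemma~\ref{basic-lem}(b).
For each $x<y$ of ranks $i$ and $j$, take $|d(x,y)|$ copies of $H_l^+$ if $d(x,y)<0$, or of $H_l^-$ if $d(x,y)>0$.
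Glue these to $P$ by identifying their least elements with $x$ and their greatest elements with $y$.
The result is a graded poset $P'$ of rank $n$, in which the order on the old elements is unchanged.

All pairs up to and including $(i,j)$ are clean in $P'$.
Indeed, consider an interval of rank at most $l$.
If both endpoints are old, then the interval is unchanged unless it is one of the intervals $[x,y]$ above, whose defect is now zero.
If an endpoint is new, then the interval is a proper interval of some $H_l^\pm$, possibly stacked with an old interval of rank less than $l$.
Its defect is zero by Lemma~\ref{basic-lem}(a).

Let $\nu$ be the number of new maximal chains in $P'$.
Then $\nu\leq6\dfc(P)$.
Each new chain with rank set $S$ extends to a new maximal chain, so
\[ 0\leq f_S(P')-f_S(P)\leq\nu.\]
We claim also that $\dfc(P')\leq\dfc(P)+n^3\nu$.
Use primes for quantities computed in $P'$.
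In any graded poset of rank $n$ one has $|d(x,y)|\leq n\,c(x,y)$.
If $x<y$ are old, then $|d'(x,y)-d(x,y)|$ is at most the number of new elements between them, which is at most $n(c'(x,y)-c(x,y))$.
These two bounds show that the term of $\dfc(P')$ indexed by $x<y$ exceeds the corresponding term of $\dfc(P)$ by at most
\[ n\Bigl(c'(\hz,x)\,c'(x,y)\,c'(y,\ho)-c(\hz,x)\,c(x,y)\,c(y,\ho)\Bigr).\]
This is $n$ times the number of new maximal chains through $x$ and $y$.
If $x$ or $y$ is new, then the whole term is bounded by this same quantity.
Each maximal chain contains $\binom{n+1}{2}\leq n^2$ pairs, so the claim follows.

Thus $\dfc(P')\leq(1+6n^3)\dfc(P)$.
Repeating the construction at most $n^2$ times produces the required poset $\tilde P$.
\end{proof}

\subsection{Typed posets}

Throughout this subsection, $G$ is a half-Eulerian path system of rank $n$ with integer weights, in which every vertex other than $\ast$ has an incoming edge.
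A \emph{typed poset} is a poset in which each element is assigned a vertex of $G$, called its \emph{type}.
The \emph{level} of an element is the level of its type.
Isomorphisms of typed posets are required to preserve types.
Write $Q_{\leq z}$ for the principal order ideal of an element $z\in Q$.

We will lift $G$ to posets in which admissible paths lead down to distinct elements, while all other paths lead into a small and highly symmetric subposet.

\begin{lemma}\label{typed-lem}
Let $0<\eta<1$.
There are integers $N_1,\dots,N_n\in\PP$ and a typed poset $P_y$ for each vertex $y$ of $G$ such that the following holds.
Write $N_{ij}=N_{i+1}N_{i+2}\cdots N_j$, and suppose $y\in V_j$.
\begin{enumerate}
\item[(a)] The poset $P_y$ has a greatest element, of type $y$.
Its minimal elements have level zero, and its covering relations raise the level by one.
If $z\in P_y$ has type $x$, then $(P_y)_{\leq z}\cong P_x$.

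\item[(b)] There are disjoint subsets $T_p\subseteq P_y$ indexed by the admissible paths $p$ ending at $y$.
If $p$ starts at $x\in V_i$, then $T_p$ consists of $w(p)N_{ij}$ elements of type $x$.
If $p=eq$ for an edge $e$, then each element of $T_p$ is covered by exactly one element of $P_y$, and this element lies in $T_q$.

\item[(c)] Call $P_y\setminus\bigcup_pT_p$ the \emph{core} of $P_y$.
The core has at most $\eta N_{0j}$ elements; in fact, it has at most $\eta N_j$ if $j>0$.
All core elements have level at most $j-3$.
The automorphism group of $P_y$ is transitive on the core elements of each type.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_\ast$ be a single point.
Assume $N_1,\dots,N_{j-1}$ and the posets $P_x$ have been constructed for all $x$ of level less than $j$.

Choose a finite set $\Omega$ at least as large as each $P_x$, and let $\Sigma$ be its group of permutations.
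Let $C$ be the set of all typed posets whose underlying set is contained in $\Omega$ and which are isomorphic to some $P_x$.
Give each $Q\in C$ the type of its greatest element.
Order $C$ by setting $Q\leq Q'$ if $Q=Q'_{\leq z}$ for some $z\in Q'$.
By (a), the map $z\mapsto Q_{\leq z}$ is an isomorphism $Q\to C_{\leq Q}$ for each $Q\in C$.
The group $\Sigma$ acts on $C$ by automorphisms, and it is transitive on the elements of each type.
Choose an integer $M\geq|C|/\eta$ and set $N_j=M|\Sigma|$.

Now fix $y\in V_j$.
For each edge $e:u\to y$, choose an element $Q_e\in C$ of type $u$ and identify $C_{\leq Q_e}$ with $P_u$.
Let $R_e\subseteq P_u$ be the union of the sets $T_q$ over all $q$ such that $qe$ is admissible, and let $S_e=P_u\setminus R_e$.
By (b) and closure under subpaths, $R_e$ is an upper set of $P_u$ containing its greatest element.
Hence $S_e$ is an order ideal of $C$.
By Lemma~\ref{two-lem} and (c), the set $R_e$ contains all elements of $P_u$ of level $j-2$, so the elements of $S_e$ have level at most $j-3$.

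Start with the order ideal $C'=\bigcup_{e}\bigcup_{g\in\Sigma}gS_e$ of $C$, where $e$ ranges over the edges into $y$.
For each such $e$, each $g\in\Sigma$, and each $a\in[w(e)M]$, adjoin a new copy $R_{e,g,a}$ of $R_e$.
Order it above $gS_e$ so that the evident bijection $P_u\to R_{e,g,a}\sqcup gS_e$ is an isomorphism onto an order ideal.
Finally, adjoin a greatest element of type $y$.
This defines $P_y$.

Every element other than the greatest one lies in an order ideal $R_{e,g,a}\sqcup gS_e\cong P_u$, which gives (a).
For (b), assign the greatest element to the path of length zero.
When $qe$ is admissible, let $T_{qe}$ be the union of the copies of $T_q\subseteq R_e$ in the $w(e)N_j$ sets $R_{e,g,a}$.
This has the required size.
The statement about covers holds because an element of $R_{e,g,a}$ lies only below elements of the same set and the greatest element.

The core of $P_y$ is $C'$, which has at most $|C|\leq\eta N_j$ elements, all of level at most $j-3$.
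Each $h\in\Sigma$ acts on $P_y$ as an automorphism, through its action on $C'$ and the identifications $R_{e,g,a}\to R_{e,hg,a}$.
This proves (c).
\end{proof}

\begin{proposition}\label{real-prop}
If $v\in V_n$ then $F_v\in\cC_n^{(1/2)}$.
\end{proposition}

\begin{proof}
Take the posets in Lemma~\ref{typed-lem} for a given $\eta$.
All implied constants below depend only on $G$.
For $x\in V_i$ and $y\in V_j$ with $i<j$, let $Z(x,y)$ be the number of elements of type $x$ in $P_y$, and let $Z_{ij}$ be the corresponding matrix.
Parts (b) and (c) of the lemma give
\begin{equation}\label{z-eq}
Z_{ij}=N_{ij}\bigl(A_{ij}+O(\eta)\bigr).
\end{equation}
By part (a), the entries of products of these matrices count chains with prescribed levels.

We first bound the defects of the intervals $[z,\ho]$ in $P_y$, where $z$ has type $x$.
If $z$ is not in the core, then $[z,\ho]$ is a chain by (b), so $d(z,\ho)=0$.
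All core elements of type $x$ have the same defect by (c).
There is therefore no cancellation in the sum of these defects, and
\begin{equation}\label{defect-eq}
\sum_{z\text{ of type }x}|d(z,\ho)|
=\Bigl|\sum_{i<h<j}(-1)^{h-i-1}(Z_{ih}Z_{hj})(x,y)-\ve_{j-i}Z(x,y)\Bigr|
=O(\eta N_{ij}).
\end{equation}
The last equality follows from \eqref{z-eq} since $E_{ij}=0$.

Now let $N=N_{0n}$.
For each minimal element $o\in P_v$, the interval $P(o)=[o,\ho]$ is graded of rank $n$.
Its intervals of rank two are chains, by (a), (b), and the bound on the levels of core elements.
Comparing \eqref{z-eq} with \eqref{flag-eq} gives
\begin{equation}\label{approx-eq}
\sum_oF_{P(o)}=N\bigl(F_v+O(\eta)\bigr).
\end{equation}

Next, fix levels $i<j$ and consider the terms of $\sum_o\dfc(P(o))$ indexed by pairs $z<z'$ of these levels.
For each $z$, there are $O(N_{0i})$ saturated chains from a minimal element to $z$.
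For each $z'$, the sum of $|d(z,z')|$ over all $z<z'$ of level $i$ is $O(\eta N_{ij})$, by (a) and \eqref{defect-eq}.
In total, there are $O(N_{jn})$ saturated chains from level $j$ to $\ho$.
Multiplying these bounds and summing over $i<j$ gives
\[ \sum_o\dfc(P(o))=O(\eta N).\]

By Lemma~\ref{repair-lem}, we may replace each $P(o)$ by a half-Eulerian poset of rank $n$ without affecting \eqref{approx-eq}.
Dividing by $N$ shows that $F_v$ is within $O(\eta)$ of $\cC_n^{(1/2)}$.
This cone is closed and $\eta$ is arbitrary, so the result follows.
\end{proof}

\subsection{Cones of flag vectors}

We can now prove our main result.
Recall the finite set $U_n$ from Definition~\ref{term-def}.

\begin{theorem}\label{main-thm}
For all $n\in\PP$ and all $k$ with $2k\in\PP$, one has
\[ \cC_n^{(k)}=D^{2k}\bigl(\cC_n^{(1/2)}\bigr)=\cone\bigl\{D^{2k}F_v: v\in U_n\bigr\}.\]
In particular, the closed cone spanned by the flag vectors of the Eulerian posets of rank $n$ is rational polyhedral.
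It coincides with the closed cone spanned by the flag vectors of the horizontal doubles of half-Eulerian posets of rank $n$.
\end{theorem}

\begin{proof}
Let $\cC=\cone\{F_v:v\in U_n\}$.
This cone is generated by finitely many integral vectors, so it is closed.
We have
\[ \cC_n^{(k)}\subseteq D^{2k}(\cC)\subseteq D^{2k}\bigl(\cC_n^{(1/2)}\bigr)\subseteq\cC_n^{(k)}.\]
The first inclusion holds by Proposition~\ref{poset-prop} and Theorem~\ref{term-thm}.
The second is Proposition~\ref{real-prop} applied to $G=\cU^n$, and the third is \eqref{double-eq}.
\end{proof}

\begin{corollary}
An inequality $\sum_Sa_Sf_S(P)\geq0$ holds for all Eulerian posets $P$ of rank $n$ if and only if
\[ \sum_S2^{|S|}a_Sf_S(F_v)\geq0\qquad\text{for all }v\in U_n.\]
There is an algorithm that, given $n$, outputs a finite list of integral inequalities whose nonnegative combinations are exactly the valid ones.
\end{corollary}

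\begin{proof}
The first claim restates Theorem~\ref{main-thm}.
The system $\cU^n$ is obtained by $n$ successive computations of the extreme rays of an explicit rational cone.
One more such computation gives generators for the dual of $\cC_n^{(1)}$.
\end{proof}

\section{Examples}\label{ex-sect}

Let $\cI$ be a set of nonempty intervals in $[n-1]$, none of which contains another.
Consider the path system consisting of one path with $n$ edges of weight one.
Declare the subpath from level $i$ to level $j$ to be admissible if $[i+1,j-1]$ contains no member of $\cI$.
The quasi-symmetric function of this system is
\[ F_\cI=\sum_{S\text{ meets every member of }\cI}M_S.\]

\begin{example}
If we omit the equations $E(x,y)=0$ from Definition~\ref{term-def}, then each cone $K(H)$ is an orthant and each new vertex has one incoming edge.
The functions $F_v$ are then exactly the functions $F_\cI$.
These are the generators that Billera and Hetyei \cite{BiHe} found for the cone of all graded posets.
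\end{example}

\begin{example}
We compute the terminal system through rank four.
By Lemma~\ref{two-lem}, the sets $U_1$ and $U_2$ each have one element.
The set $U_3$ has two elements, corresponding to $\cI=\varnothing$ and $\cI=\{[1,2]\}$.
Five germs over $\cU^3$ are compatible with Lemma~\ref{two-lem}.
They correspond to
\[ \varnothing,\qquad\{[1,2]\},\qquad\{[2,3]\},\qquad\{[1,3]\},\qquad\{[1,2],[2,3]\},\]
and their coefficients in the linear form $E(\ast,y)$ are $0,0,0,1,-1$.
There are no further conditions.
Thus $U_4$ has four elements, one of which has two incoming edges with opposite defects.
Since
\[ F_{\{[1,3]\}}+F_{\{[1,2],[2,3]\}}=F_{\{[1,2]\}}+F_{\{[2,3]\}},\]
this element is a redundant generator.
The cone $\cC_4^{(1/2)}$ therefore has three extreme rays, in agreement with \cite{BH1}.
\end{example}

\begin{example}\label{square-ex}
Let $n=5$, and suppose $\cI$ is one of
\[ \{[1,2]\},\qquad\{[3,4]\},\qquad\{[1,2],[3,4]\},\qquad\{[1,4]\}.\]
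In each case the matrices $E_{ij}$ with $j-i\leq3$ vanish, as do
\[ E_{04}=A_{14}-1+A_{03}-A_{04},\quad E_{15}=A_{25}-1+A_{14}-A_{15},\quad E_{05}=A_{15}-A_{25}+A_{03}-A_{04}.\]
Hence $F_\cI\in\cC_5^{(1/2)}$ by Proposition~\ref{real-prop}.
These four vectors are among the limits considered in \cite{BH1}.
They satisfy
\begin{equation}\label{square-eq}
F_{\{[1,2]\}}+F_{\{[3,4]\}}=F_{\{[1,2],[3,4]\}}+F_{\{[1,4]\}}.
\end{equation}
\end{example}

\section{Facets}\label{facet-sect}

The relation \eqref{square-eq} leads to a lower bound on the number of facets.
The cross-polytope in the following proof is known from the study of Bell inequalities \cite{WW,ZB}.

\begin{theorem}
If $n\geq5$ and $2k\in\PP$, then $\cC_n^{(k)}$ has at least $2^{2^{\lfloor n/5\rfloor}}$ facets.
\end{theorem}

\begin{proof}
By Theorem~\ref{main-thm} we may assume $k=\frac12$.
Let $m=\lfloor n/5\rfloor$, and let
\[ \cQ=\{(a,b,c)\in\RR^3:0\leq b\leq a\text{ and }0\leq c\leq a\}\]
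be the cone over a square.
Define $\pi:\QSym_5\to\RR^3$ by $\pi=(f_{\{1,2,3,4\}},f_{\{1,2\}},f_{\{3,4\}})$.
Then $\pi(F_P)\in\cQ$ for every graded poset $P$ of rank five.
The four functions in Example~\ref{square-ex} map to generators of the four extreme rays of $\cQ$.
By \eqref{square-eq}, there is a linear map $\iota:\RR^3\to\QSym_5$ with $\pi\circ\iota=\mathrm{id}$ and $\iota(\cQ)\subseteq\cC_5^{(1/2)}$.

Let $\cQ^{\otimes m}$ be the polyhedral cone generated by the tensors $q_1\otimes\dots\otimes q_m$ with all $q_i\in\cQ$.
For a graded poset $P$ of rank $n$, consider
\[ \sum\pi\bigl(F_{[x_0,x_1]}\bigr)\otimes\dots\otimes\pi\bigl(F_{[x_{m-1},x_m]}\bigr)\in\cQ^{\otimes m},\]
where the sum is over all chains $x_0<\dots<x_m$ in which $x_i$ has rank $5i$.
Each coordinate of this tensor is a flag number of $P$.
Selecting these coordinates defines a linear map $\Pi:\QSym_n\to(\RR^3)^{\otimes m}$ with $\Pi(\cC_n^{(1/2)})\subseteq\cQ^{\otimes m}$.

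In the other direction, two graded posets can be stacked by identifying the greatest element of one with the least element of the other.
This operation is bilinear on flag vectors, and it preserves the half-Eulerian property by Lemma~\ref{basic-lem}(a).
Applying $\iota$ to each tensor factor and stacking the results, followed by a chain of rank $n-5m$ if $n>5m$, gives a linear map $J:(\RR^3)^{\otimes m}\to\QSym_n$.
We have $J(\cQ^{\otimes m})\subseteq\cC_n^{(1/2)}$ and $\Pi\circ J=\mathrm{id}$.
Therefore $\cQ^{\otimes m}=J^{-1}(\cC_n^{(1/2)})$.

Choose a basis $o,a_1,a_2$ of $\RR^3$ such that $\cQ$ is generated by $o\pm a_1$ and $o\pm a_2$.
For $I=(i_1,\dots,i_m)\in\{1,2\}^m$, let $a_I=a_{i_1}\otimes\dots\otimes a_{i_m}$.
Let $L$ be the subspace of all vectors $s\,o^{\otimes m}+\sum_Is_Ia_I$.
In the tensor product basis, each generator
\[ (o\pm a_{i_1})\otimes\dots\otimes(o\pm a_{i_m})\]
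of $\cQ^{\otimes m}$ has coordinates with $s=1=\sum_I|s_I|$.
Averaging these generators over all choices of signs with a given product yields $o^{\otimes m}\pm a_I$.
It follows that $\cQ^{\otimes m}\cap L$ is the cone defined by $\sum_I|s_I|\leq s$, which has $2^{2^m}$ facets.
This cone is the inverse image of $\cC_n^{(1/2)}$ under the linear map $J|_L$, so it has no more facets than $\cC_n^{(1/2)}$.
\end{proof}

\end{document}
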